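\documentclass[prl,aps,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Anomalous heating and critical plateau in weakly driven disordered Bose fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the kinetic equation of an interacting Bose gas shaken in a random potential, whose dynamical phase diagram has so far been obtained numerically. We prove that any drive $\D>0$ arrests the divergence of the inverse cascade. At weak drive, a gas quenched below the condensation transition then heats at a rate of order $1/\ln^2\D$ instead of $\D$. It is carried to the critical point, stays there for $\ln^2\D\ll t\ll 1/\D$, and finally follows an explicit universal heating curve. At any drive, the late-time scaling function is Maxwellian and the energy grows as $\sqrt{3\D t}$. This proves a conjecture of Gliott, Ran\c con and Cherroret, with their numerical constant $1.18$ replaced by $2\sqrt3\,\Gamma(3/4)/\Gamma(1/4)=1.1708\ldots$
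\end{abstract}
\maketitle

Far from equilibrium, a quantum gas often forgets how it was prepared and evolves according to scaling laws. Weakly interacting bosons offer several examples. A gas cooled suddenly across the condensation transition develops an inverse particle cascade \cite{Semikoz,Glidden}, a shaken gas sustains a direct energy cascade \cite{Dyachenko,Navon,Zhu}, and an ideal gas shaken in a random potential spreads sub-diffusively \cite{Martirosyan,Zhang}.

Gliott, Ran\c con and Cherroret combined interactions, drive and disorder in a single kinetic equation \cite{GRC}. Solving it numerically, they found an inverse cascade, then a stationary regime with a spectrum $\epsilon^{-1.23}$, and finally a sub-diffusive regime with a nearly exponential scaling function. They conjectured that, for any interaction strength, the late-time energy exceeds that of the ideal gas by a factor close to $1.18$. To our knowledge these results have not been derived, and no law is known for the lifetime of the stationary regime. The rigorous theory concerns the undriven gas, for which finite-time condensation \cite{Lu2013,EV} and relaxation to equilibrium \cite{Lu2005,CaiLu,LuoLiu} are established. The theory of the direct cascade \cite{Zhu} takes the energy flux as given, whereas here the gas itself determines how much energy it absorbs.

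In this Letter, we determine what follows the inverse cascade, for general initial conditions and with no scaling ansatz. The outcome at weak drive is summarized in Table~\ref{tab}. The lifetime of the condensed state grows only logarithmically as the drive is reduced. It is followed by a much longer regime, absent from the diagram of \cite{GRC}, in which the gas sits at the critical point of condensation. We also obtain the exact late-time scaling law at any drive. Complete proofs are given in the Supplemental Material.

\begin{table}[b]
\caption{\label{tab}Dynamical regimes at weak drive for an initial energy $E(0)<E_c$. Here $\I=1$, $L=\ln(1/\D)$, and $N_c$ is the condensed fraction (\ref{Nc}).}
\begin{ruledtabular}
\begin{tabular}{lll}
Time & Regime & Energy\\ \hline
$t\sim L^2$ & anomalous heating & $\dot E\sim N_c^3/L^2$\\
$L^2\ll t\ll1/\D$ & critical plateau & $E\simeq E_c$\\
$t\sim1/\D$ & adiabatic heating & Eq.~(\ref{adiab})\\
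$t\to\infty$ & sub-diffusion & $E\simeq\sqrt{3\D t}$
\end{tabular}
\end{ruledtabular}
\end{table}

We start from the equation of \cite{GRC} for the occupation $n_\epsilon(t)$ at energy $\epsilon$,
\begin{equation}\label{kin}
\partial_tn_\epsilon=\D\,\mathcal L n_\epsilon+C_{\rm int}[n_\epsilon],\qquad
\mathcal L=\partial_\epsilon^2+\frac1{2\epsilon}\partial_\epsilon,
\end{equation}
where, with $\epsilon_3=\epsilon_1+\epsilon_2-\epsilon>0$,
\begin{align}
&C_{\rm int}[n_\epsilon]=\I\int d\epsilon_1d\epsilon_2\,
\frac{\min(\sqrt\epsilon,\sqrt{\epsilon_1},\sqrt{\epsilon_2},\sqrt{\epsilon_3})}{\sqrt\epsilon}\nonumber\\
&\times[n_{\epsilon_1}n_{\epsilon_2}(1+n_\epsilon+n_{\epsilon_3})-n_\epsilon n_{\epsilon_3}(1+n_{\epsilon_1}+n_{\epsilon_2})].
\end{align}
The parameter $\D$ measures drive and disorder, and $\I$ measures interactions. We use the units of \cite{GRC}, in which $\int d\epsilon\sqrt\epsilon\,n_\epsilon=1$, and set $\I=1$. Any $\I>0$ is restored by $\D\to\D/\I$ and $t\to\I t$. The initial distribution is any nonnegative continuous function that decays faster than all powers, and it is held fixed when $\D\to0$. The energy $E=\int d\epsilon\,\epsilon^{3/2}n_\epsilon$ obeys
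\begin{equation}\label{Edot}
\dot E=\frac{\D}{2}\int_0^\infty\frac{n_\epsilon}{\sqrt\epsilon}\,d\epsilon,
\end{equation}
so that slow particles absorb the most.

At energy $E$, the equilibrium state consists of a thermal cloud $n^{\rm eq}_\epsilon=(e^{\epsilon/T}/Z-1)^{-1}$ and a condensed fraction
\begin{equation}\label{Nc}
N_c(E)=\max\{0,\,1-(E/E_c)^{3/5}\},
\end{equation}
with fugacity $Z=1$ for $E\le E_c$. The critical point lies at $T_c=[\Gamma(3/2)\zeta(3/2)]^{-2/3}$ and $E_c=3T_c\zeta(5/2)/[2\zeta(3/2)]\simeq0.440$.

Without drive, a gas with $E<E_c$ becomes singular in finite time \cite{EV}. Our first result is that any drive prevents this. Solutions exist for all times and satisfy
\begin{equation}\label{sup}
n_\epsilon(t)\le\max\big\{1,\ 2\sup_\epsilon n_\epsilon(0),\ 56\,\D^{-3/2}\big\}.
\end{equation}

We now come to our main result, which concerns $\D\to0$. One might expect from Eq.~(\ref{Edot}) that the energy stays constant until $t\sim1/\D$. Below the transition, the actual time scale is $L^2$, where $L=\ln(1/\D)$. Every sequence $\D\to0$ has a subsequence along which $E(sL^2)$ converges to a Lipschitz function $e(s)$ with $e(0)=E(0)$, and every such limit satisfies
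\begin{equation}\label{anom}
\kappa\,N_c(e)^3\le\frac{de}{ds}\le\kappa'N_c(e)^3
\end{equation}
for almost all $s$. Here
\begin{equation}
\kappa=\frac{16}{9}(\pi-4\ln2)\simeq0.656,
\end{equation}
and $\kappa'$ is another pure number. The time $t(E)$ needed to reach an energy $E\in(E(0),E_c)$ is therefore $L^2\int_{E(0)}^EdE'/N_c(E')^3$, up to a factor that lies asymptotically between $1/\kappa'$ and $1/\kappa$. Equation (\ref{anom}) also implies that the condensed fraction decays as $s^{-1/2}$ at large $s$.

The following heuristic picture explains Eq.~(\ref{anom}). Let $M(\epsilon)$ be the fraction of particles below $\epsilon$. If they are spread smoothly over many octaves, collisions carry an energy flux $P=\gamma M(dM/d\ln\epsilon)^2$, with $\gamma=4(\pi-4\ln2)$. A constant flux gives the log-corrected spectrum $\epsilon^{-3/2}$ of \cite{Dyachenko,Zhu}, and the number $\gamma$ already appears in \cite{Zhu}. Drive and collisions balance at $\epsilon\sim\D$, so the cascade spans a range $L$ of $\ln\epsilon$. It must hold the $N_c$ particles that the thermal cloud cannot accommodate. This fixes $\frac23N_c^{3/2}=L\sqrt{P/\gamma}$, that is, $P=\kappa N_c^3/L^2$. We thus expect the lower bound in Eq.~(\ref{anom}) to be an equality, but we have not proved this.

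The exponents of this picture can be established rigorously. Take $E(0)<E_c$, and let a bar denote the average over $s_1L^2\le t\le s_2L^2$, with $0<s_1<s_2$ fixed. We measure the population near the energy $\delta$ by
\begin{equation}\label{Adef}
A_\delta=\int d\epsilon\,\sqrt\epsilon\,n_\epsilon\,\phi(\epsilon/\delta),\quad\phi(x)=\frac{x}{(1+x^2)^{3/4}}.
\end{equation}
There is a constant $c>0$ such that, for small $\D$,
\begin{align}
&cL^{-3}\D^{-3/2}\le\overline{\sup\nolimits_\epsilon n_\epsilon}\le56\,\D^{-3/2},\label{peak}\\
&cL^{-2}\le\overline{A_\delta}\le1\quad\text{for }\D L^3\le\delta\le L^{-6}.\label{spec}
\end{align}
In particular, the exponent in Eq.~(\ref{sup}) is optimal. A spectrum $\epsilon^{-\nu}$ gives $A_\delta\propto\delta^{3/2-\nu}$, so Eq.~(\ref{spec}) singles out $\nu=3/2$, up to logarithms. The stationary collapse with $\nu\simeq1.23$ reported in \cite{GRC} therefore cannot describe this regime as $\D\to0$. This does not contradict the data of \cite{GRC}, since $\D=10^{-7}$ corresponds to only $L\simeq16$.

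Anomalous heating switches off at $E_c$. Beyond that point, we show that for every $E>E_+=\max\{E(0),E_c\}$,
\begin{equation}\label{adiab}
\lim_{\D\to0}\D\,t(E)=\int_{E_+}^{E}\frac{dE'}{J(E')},\quad J=\frac{\sqrt{\pi T}}{2}\,{\rm Li}_{1/2}(Z),
\end{equation}
where $T$ and $Z$ are the equilibrium parameters at energy $E'$. The distribution at time $t(E)$ converges to the corresponding $n^{\rm eq}_\epsilon$. Equation (\ref{adiab}) keeps no memory of the quench when $E(0)\le E_c$. For all such initial states,
\begin{equation}\label{plateau}
n_\epsilon(t)\to\frac1{e^{\epsilon/T_c}-1}\qquad\text{for }L^2\ll t\ll1/\D,
\end{equation}
in the norm $\int d\epsilon\sqrt\epsilon\,|\cdot|$. A weak drive thus brings the gas to its critical point and holds it there, without any tuning.

We finally turn to the limit $t\to\infty$ at an arbitrary fixed $\D>0$. The collision rate then grows as $t^{1/4}$, while the relative heating rate decays as $1/t$. Collisions therefore set the shape of the distribution, however weak the interactions. We prove that
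\begin{equation}\label{late}
n_\epsilon(t)=\frac{2}{\sqrt\pi\,T^{3/2}}\big[e^{-\epsilon/T}+o(1)\big],\quad T=\sqrt{\frac{4\D t}{3}},
\end{equation}
uniformly in $\epsilon\ge0$, and that $E(t)/\sqrt{3\D t}\to1$. The ideal gas has the energy $E_0(t)\simeq2\sqrt{\D t}\,\Gamma(5/4)/\Gamma(3/4)$ \cite{GRC}, whence
\begin{equation}\label{ratio}
\lim_{t\to\infty}\frac{E(t)}{E_0(t)}=\frac{2\sqrt3\,\Gamma(3/4)}{\Gamma(1/4)}=1.1708\ldots
\end{equation}
for all $\D,\I>0$. This is the exact form of the conjecture of \cite{GRC}. Equation (\ref{late}) also corrects the fitted temperature $\sqrt{3\D t/2}$ of that work, which led to a ratio near $1.25$.

In summary, we have derived the heating laws of a driven disordered Bose gas from the arrest of its inverse cascade to the sub-diffusive regime. Our statements concern Eq.~(\ref{kin}). In a real gas, large occupations renormalize the interaction at the lowest energies \cite{Bornens}, and it would be interesting to know how this affects anomalous heating. Within kinetic theory, the exact prefactor in Eq.~(\ref{anom}) and the rates at which our limits are approached remain open.

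\clearpage
\onecolumngrid
\begin{center}\textbf{\Large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We first collect general properties of the kinetic equation and prove Eq.~(\ref{sup}). We then bound the heating rate from above, show that the gas stays close to equilibrium, and bound the heating rate from below. The last two sections treat adiabatic heating and sub-diffusion.

Energies are denoted by $x,y,z$. We write $dF=\sqrt x\,n(x)dx$, $\av\varphi=\int\varphi\,dF$, $M(x)=F([0,x])$ and $K(t)=\sup_xn(x,t)$. The letters $C,c$ denote positive constants that may change from line to line. In the weak-drive sections they may depend on the initial state and on an upper bound for $E$, but not on $\D\le1$.

\section{General properties of the kinetic equation}

By a solution we mean a continuous $n\ge0$ that satisfies Eq.~(\ref{kin}) in Duhamel form, with $K$ and all moments $\av{x^k}$ bounded on bounded time intervals. The propagator of $\D\mathcal L$ is the particle-conserving one of \cite{GRC}, recalled in Eq.~(\ref{green}). Our results hold for every solution.

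\subsection{Weak form}

Let $x_4=x_1+x_2-x_3>0$, $W=\min_i\sqrt{x_i}$ and $\Delta\varphi=\varphi_3+\varphi_4-\varphi_1-\varphi_2$, where $\varphi_i=\varphi(x_i)$. The symmetries of the collision integral give
\begin{equation}\label{weak}
\frac{d\av\varphi}{dt}=\D\av{\mathcal L\varphi}+Q_2[\varphi]+Q_3[\varphi],\qquad
Q_2=\frac12\int Wn_1n_2\,\Delta\varphi\,d^3x,\qquad Q_3=\int Wn_1n_2n_3\,\Delta\varphi\,d^3x .
\end{equation}
The choice $\varphi=x$ is Eq.~(\ref{Edot}). By Jensen's inequality it implies
\begin{equation}\label{jensen}
dE^2/dt\ge\D .
\end{equation}
For $x_1\le x_2$ one has $\int W dx_3=\sqrt{x_1}(x_2+x_1/3)$. The quadratic loss term of $C_{\rm int}$ is therefore $-\lambda n$, with a rate that satisfies
\begin{equation}\label{rate}
\av{\sqrt x}\le\lambda(x)\le\tfrac43(\sqrt x+\sqrt E),\qquad\text{and}\qquad
Q_2[\varphi]=\int Wn_1n_2\varphi_3\,d^3x-\av{\lambda\varphi}.
\end{equation}
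In $Q_3$ we order the three integration variables as $x<y<z$ and sum over which of them is $x_3$. With $h=y-x$ and $w=x+y-z$, this gives
\begin{gather}
Q_3[\varphi]=2\int_{x<y<z}\frac{B_1+\sqrt{w/x}\,B_2}{\sqrt{yz}}\,d^3F,\label{Q3}\\
B_1=\varphi(z+h)+\varphi(z-h)-2\varphi(z),\qquad B_2=\varphi(z)+\varphi(w)-\varphi(x)-\varphi(y),\nonumber
\end{gather}
where the term $B_2$ is present only if $w>0$. We can write $B_1=\int_0^h\!\int_0^h\varphi''(z-h+p+q)\,dp\,dq$ and $B_2=\int_0^{z-x}\!\int_0^{z-y}\varphi''(w+p+q)\,dp\,dq$. Both are thus nonnegative when $\varphi$ is convex, which is the convex positivity of \cite{Lu2013,EV}. The same formulas show that
\begin{equation}\label{Bbound}
|B_1|,\ |B_2|\le y^2\sup\nolimits_{[0,2z]}|\varphi''| .
\end{equation}

\subsection{Saturation of the inverse cascade}

With respect to $\sqrt y\,dy$, the propagator has the kernel \cite{GRC}
\begin{equation}\label{green}
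G_t(x,y)=\frac{(xy)^{1/4}}{2\D t}e^{-\frac{x^2+y^2}{4\D t}}I_{-1/4}\Big(\frac{xy}{2\D t}\Big)\le\frac{(\D t)^{-3/4}}{\sqrt2\,\Gamma(3/4)}\le\frac{(\D t)^{-3/4}}{\sqrt3},
\end{equation}
where we used $(\xi/2)^{1/4}I_{-1/4}(\xi)\le e^\xi/\Gamma(3/4)$. Among normalized distributions with $n\le K$, the integrals $\int n\,dx$ and $\int n\,dx/\sqrt x$ are largest for a step function at the origin. Hence
\begin{equation}\label{bath}
\int n\,dx\le(3/2)^{2/3}K^{1/3},\qquad \dot E\le(3/2)^{1/3}\D K^{2/3}.
\end{equation}

Let $K_m$ be the supremum of $K$ over some interval $[0,t_1]$, and suppose $K_m>1$. The kernel of $C_{\rm int}$ is at most $1$, so its gain term is at most $(1+2K_m)(\int n\,dx)^2\le6K_m^{5/3}$. During a time $\theta=1/(12K_m^{2/3})$ it adds at most $K_m/2$ to $n$. We apply Duhamel's formula on $[0,t]$ if $t\le\theta$ and on $[t-\theta,t]$ otherwise, and find
\[
K_m\le\max\big\{K(0),\ 3^{-1/2}(12/\D)^{3/4}K_m^{1/2}\big\}+K_m/2 .
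\]
Since $\frac43\,12^{3/2}<56$, Eq.~(\ref{sup}) follows. Together with Eq.~(\ref{bath}), it shows that $\dot E\le C$ uniformly in $\D\le1$.

The same estimate yields existence. We multiply $W$ by a continuous cutoff in $x_1+x_2$. The collision term is then locally Lipschitz in the supremum norm and has a bounded loss rate, so Picard iteration gives a nonnegative solution. This solution obeys Eq.~(\ref{sup}) and is therefore global. For integers $k\ge2$, the inequality $\Delta x^k\le(x_1+x_2)^k-x_1^k-x_2^k$ gives $d\av{x^k}/dt\le C_k[\D\av{x^{k-2}}+(1+2K)E\av{x^{k-1/2}}]$, which bounds the moments independently of the cutoff. Duhamel's formula makes the approximations locally equicontinuous, and a subsequence converges to a solution when the cutoff is removed.

\subsection{Moments and entropy}

For $\varphi=x^2$, Eq.~(\ref{Bbound}) gives $Q_3\le CE$. In $Q_2$ we have $\Delta\varphi=2(x_1x_2-x_3x_4)$. Take $x_1\le x_2$. On the middle half of the range of $x_3$, we have $W\ge\sqrt{x_1/2}$ and $x_3x_4\ge3x_2^2/16$. The kernel of $Q_2$ with respect to $d^2F$ is thus at most $Cx_1x_2^{3/2}-cx_2^{5/2}$, and we get the Povzner-type inequality
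\[
d\av{x^2}/dt\le3\D+CE+CE\av{x^2}^{3/4}-c\av{x^2}^{5/4}.
\]
The right-hand side is negative when $\av{x^2}/E^2$ is large, and $E$ increases. Using also H\"older's inequality $E\le\av{\sqrt x}^{2/3}\av{x^2}^{1/3}$, we find at all times
\begin{equation}\label{mom}
\av{x^2}\le CE^2,\qquad\lambda\ge c\sqrt E .
\end{equation}

Let $g=n/(1+n)$ and $u=\sqrt g$. The entropy is $S=\int\sqrt x\,[\ln(1+n)+n\ln(1+1/n)]dx$, and its bracket lies between $0$ and $2\sqrt n$. The drive increases $S$ by concavity. The $H$ theorem and the inequality $(p-q)\ln(p/q)\ge4(\sqrt p-\sqrt q)^2$ then give
\begin{equation}\label{H}
S(t_2)-S(t_1)\ge\int_{t_1}^{t_2}\sigma\,dt,\qquad\sigma=\int W\prod_{i=1}^4(1+n_i)\,(u_1u_2-u_3u_4)^2\,d^3x .
\end{equation}
(To justify this, one caps the derivative $\ln(1+1/n)$ of the bracket and removes the cap by monotone convergence. The loss term is integrable because $n\ln(1+1/n)\le\sqrt n$.) For any function $0<g_*<1$, Pinsker's inequality gives
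\begin{equation}\label{rel}
\int\!\sqrt x\,[-n\ln g_*-\ln(1-g_*)]dx-S=\int\!\sqrt x\,(1+n)\Big[g\ln\frac g{g_*}+(1-g)\ln\frac{1-g}{1-g_*}\Big]dx\ge2\!\int\!\sqrt x\,(1+n)(g-g_*)^2dx .
\end{equation}
The choice $g_*=\frac12(1+E)^{-3/2}e^{-x/(1+E)}$ shows that
\begin{equation}\label{budget}
\int_0^t\sigma\,dt'\le S(t)\le C+\tfrac32\ln[1+E(t)] .
\end{equation}

\section{Upper bound on the heating rate}

\subsection{Energy balance at a given scale}

We use the test function $\varphi_\delta(x)=\delta\phi(x/\delta)$, with $\phi$ as in Eq.~(\ref{Adef}), so that $\av{\varphi_\delta}=\delta A_\delta$. The function $\phi$ is comparable to $\min(x,x^{-1/2})$. We also set
\[
\tilde M_\delta=\big\langle\min(1,\sqrt{\delta/x})\big\rangle,\qquad \rho_\delta(x)=\frac1{2x}-\mathcal L\varphi_\delta(x).
\]
Then $A_\delta\le\tilde M_\delta\le1$ and $|\rho_\delta|\le C/(x+\delta)$, and $\rho_\delta\to1/(2x)$ as $\delta\to0$. We claim that
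\begin{equation}\label{ric}
\dot E\le\delta\dot A_\delta+C_0\tilde M_\delta A_\delta^2+\D\av{\rho_\delta}+C\delta(A_\delta+\sqrt\delta),
\end{equation}
where $C_0$ is a pure number. The last term bounds $-Q_2$ by Eq.~(\ref{rate}). In view of Eq.~(\ref{weak}), it remains to prove $Q_3[\varphi_\delta]\ge-C_0\tilde M_\delta A_\delta^2$, and by scaling we may take $\delta=1$.

We have $\phi''=\frac34x(x^2-6)(1+x^2)^{-11/4}$. Let $\psi$ be the $C^1$ function with $\psi''=x$ for $x<3$ and $\psi=0$ for $x\ge3$. Then $\phi+\frac92\psi$ is convex, so $Q_3[\phi]\ge-\frac92Q_3[\psi]$. For the bounded function $\psi$, Eq.~(\ref{Bbound}) gives
\[
\frac{B_{1,2}}{\sqrt{yz}}\le C\,\frac{\min(y^2z,\,y^2,\,1)}{\sqrt{yz}}\le C\phi(y)\phi(z).
\]
The three entries of the minimum serve for $z\le1$, $y\le1\le z$ and $y\ge1$, respectively. Moreover, $B_1=0$ if $x>3$, and $B_2=0$ if $w>3$. Since $w<x$, both terms of Eq.~(\ref{Q3}) carry a further factor $C\min(1,x^{-1/2})$. This proves Eq.~(\ref{ric}).

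\subsection{The least populated scale limits the heating}

Let $\mathcal M$ be the supremum of $\tilde M_{L^{-6}}$ over a time interval $[t_1,t_2]$. We show that, for small $\D$,
\begin{equation}\label{upper}
E(t_2)-E(t_1)\le\kappa'\mathcal M^3\,\frac{t_2-t_1}{L^2}+C\,\frac{1+t_2-t_1}{L^3},\qquad\kappa'=16C_0 .
\end{equation}
For $\D L^3\le\delta\le L^{-6}$, Eq.~(\ref{ric}) implies
\begin{equation}\label{ric2}
\dot E\le\delta\dot A_\delta+C_0\mathcal MA_\delta^2+C_1L^{-3}.
\end{equation}
Set $A_*=4\mathcal M/L$ and $p=C_0\mathcal MA_*^2+(C_1+2)L^{-3}$, and let $t_0$ maximize $E(t)-pt$ on $[t_1,t_2]$. The bound $\phi\le\min(x,x^{-1/2})$ gives $\int_0^{L^{-6}}A_\delta\,d\delta/\delta\le3\mathcal M$. Our range of $\ln\delta$ has length $L-9\ln L>3L/4$, so it contains a scale with $A_\delta(t_0)<A_*$. We fix this $\delta$.

Suppose that $t_0\ge t_1+L^{-3}$. Take $t\in[t_0-L^{-3},t_0]$ such that $A_\delta\le A_*$ on $[t,t_0]$. Integrating Eq.~(\ref{ric2}) and using $E(t_0)-E(t)\ge p(t_0-t)$, we obtain
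\[
\delta\,[A_\delta(t_0)-A_\delta(t)]\ge2L^{-3}(t_0-t).
\]
In particular $A_\delta(t)\le A_\delta(t_0)<A_*$. By continuity, $A_\delta$ never reaches $A_*$ as $t$ decreases, and we may take $t=t_0-L^{-3}$. This gives $\delta A_\delta(t_0)\ge2L^{-6}$, which contradicts $\delta\le L^{-6}$ and $A_\delta\le1$.

Hence $t_0<t_1+L^{-3}$. Since $\dot E\le C$, we have $E(t_2)-pt_2\le E(t_0)-pt_0\le E(t_1)-pt_1+CL^{-3}$, which is Eq.~(\ref{upper}).

The leading constant in Eq.~(\ref{upper}) does not depend on the bound assumed for $E$, and $\mathcal M\le1$. For small $\D$, the energy thus cannot reach $E(0)+\kappa's+1$ before the time $sL^2$. It follows that $E(sL^2)$ converges along subsequences, locally uniformly, to Lipschitz functions $e(s)$.

\section{Local equilibrium at weak drive}

This section adapts the entropy method used for the undriven gas in \cite{Lu2005,CaiLu}.

\medskip
\noindent\textbf{Lemma 1.} \emph{Consider a uniformly bounded sequence of functions $u\ge0$ with $\int W(u_1u_2-u_3u_4)^2d^3x\to0$, no subsequence of which tends to $0$ in $L^1_{\rm loc}$. Then a subsequence converges in $L^2_{\rm loc}$ to $\sqrt Z\,e^{-\beta x/2}$, with $Z>0$ and $\beta$ real.}

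\smallskip
\noindent\emph{Proof.} After extraction, $\int_Iu\ge c$ on some bounded interval $I$. Since $W>0$ almost everywhere, $u_1u_2-u_3u_4\to0$ in $L^1_{\rm loc}$. Averaging over $x_3$ gives $u(x)u(y)-v(x+y)\to0$ in $L^1_{\rm loc}$, where $v(x)=(u*u)(x)/x$ is bounded. We integrate over $y\in I$ and find that $u(x)$ differs by $o(1)$ in $L^1_{\rm loc}$ from $\int_{x+I}v/\int_Iu$, which is bounded and uniformly Lipschitz. A subsequence thus converges strongly to a continuous $u_*\ne0$. The limit satisfies $u_{*1}u_{*2}=u_{*3}u_{*4}$, hence $u_*(x)u_*(y)=u_*(0)u_*(x+y)$, and it is an exponential. $\square$

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $\D\to0$ and $t\to\infty$ along any sequence such that $E(t)\to E_*<\infty$. Let $n_*$ be the equilibrium thermal cloud at energy $E_*$, and $g_*=n_*/(1+n_*)$. Then}
\begin{equation}\label{loceq}
\int\sqrt x\,(1-g_*)\,|n-n_*|\,dx\to0,\qquad M(r)\to N_c(E_*)+\int_0^r\sqrt x\,n_*\,dx\quad\text{for every }r>0 .
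\end{equation}

\noindent\emph{Proof.} By Eq.~(\ref{upper}), $E$ varies by $O(1/L)$ on $[t-\min(t,L),t]$. By Eq.~(\ref{budget}), this interval contains a time $t'$ with $\sigma(t')\to0$. We first work at $t'$.

The entropy density is at most $2\sqrt{xn}$. By Cauchy--Schwarz and Eq.~(\ref{mom}), it is uniformly integrable and has uniformly small tails, so $S$ is continuous under local convergence in measure. As $S\ge S(0)>0$, no subsequence of $u$ tends to zero, and Lemma 1 applies. Along a subsequence, $g\to g_*=u_*^2=Ze^{-\beta x}$. The bound $g\le1$ and Fatou's lemma force $Z\le1$ and $\beta>0$. Set $n_*=g_*/(1-g_*)$.

To identify $Z$ and $\beta$, we restrict $\sigma$ to $x_1=x\le R$, $x_2\in[2R+1,2R+2]$ and $x_3\in[R,R+1]$. There $W=\sqrt x$. In $L^2(dx_2dx_3)$ we have $u_1u_2-u_3u_4=[u(x)-u_*(x)]u_*(x_2)+o(1)$, uniformly in $x$. Therefore
\begin{equation}\label{coer}
\sigma\ge\int_0^R\sqrt x\,(1+n)\,\big[c_R|u-u_*|-o(1)\big]_+^2\,dx .
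\end{equation}
This inequality uses only the convergence $u\to u_*$ in $L^2_{\rm loc}$. We combine it with Cauchy--Schwarz and the identity $(1+n)|g-g_*|=(1-g_*)|n-n_*|$, and control large $x$ by Eq.~(\ref{mom}). This gives the first limit in Eq.~(\ref{loceq}) at $t'$. Since $1-g_*\ge c\min(x,1)$, the energy of $n_*$ is $E_*$. Its particle number is $1$ if $Z<1$, and at most $1$ if $Z=1$. These conditions characterize the equilibrium cloud, so the whole sequence converges.

We now return to the time $t$. We have $S(t)\ge S(t')\to S[n_*]$. Because $N_c\ln Z=0$, the left-hand side of Eq.~(\ref{rel}) equals $S[n_*]-S(t)+\beta[E(t)-E_*]$, and hence tends to zero. The first limit in Eq.~(\ref{loceq}) follows as before, and the second follows from particle conservation. $\square$

\medskip
Lemma 2 holds along every sequence. It is therefore uniform on any window $s_1L^2\le t\le s_2L^2$ with $s_1>0$. On such a window, the bound $\tilde M_\delta\le M(r)+\sqrt{\delta/r}$, with $r$ arbitrarily small, gives $\limsup\mathcal M\le N_c(e(s_1))$. Equation (\ref{upper}) becomes $e(s_2)-e(s_1)\le\kappa'N_c(e(s_1))^3(s_2-s_1)$, which proves the upper bound in Eq.~(\ref{anom}).

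\section{Lower bound on the heating rate}

We keep the window $s_1L^2\le t\le s_2L^2$, and let $P$ be the average of $\dot E$ over it. Thus $L^2P\to[e(s_2)-e(s_1)]/(s_2-s_1)$. We also fix a small energy $r<\min\{1/4,E(0)/2\}$.

Let $\psi\ge0$ be convex and vanish beyond some $\delta\le1$. Then $\mathcal L\psi\ge\psi'(0)/(2x)$, $Q_2[\psi]\ge-C\psi(0)$ and $0\le\av\psi\le\psi(0)\le\delta|\psi'(0)|$. Averaging Eq.~(\ref{weak}) shows that the collisional energy flux is bounded by the absorbed power:
\begin{equation}\label{flux}
\overline{Q_3[\psi]}\le|\psi'(0)|\,(P+C\delta).
\end{equation}
A single narrow peak carries almost no flux. Before using Eq.~(\ref{flux}), we must therefore show that the low-energy particles are spread over many scales.

\subsection{No octave holds a finite fraction of the particles}

Let $m_\delta=F([\delta,2\delta])$ and $m_*=\sup_{\delta\le r}m_\delta$. We prove that, as $\D\to0$,
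\begin{equation}\label{nopeak}
\overline{m_*^2}\le C\sqrt r+o(1).
\end{equation}
The mechanism is that a populated octave makes the population below it grow exponentially. Luo and Liu \cite{LuoLiu} exploit this for the undriven gas through a capped logarithm, as we do below. Their test functions are convex, whereas the drive leads us to use one that is flat at the origin.

Let $\chi(x)=(1-x^2)_+^2$ and $\Phi_\delta=\av{\chi(x/\delta)}$. We claim that, for $\delta\le r$,
\begin{equation}\label{seed}
\delta\dot\Phi_\delta\ge\Phi_\delta\big(c\,m_\delta^2-C\Phi_\delta A_\delta-6\D/\delta-C\delta\big)+c\,\delta^{5/2}.
\end{equation}
The term $6\D/\delta$ comes from $\mathcal L\chi=14x^2-6\ge-6\chi$ on $[0,1)$, and the term $C\delta$ is the loss in Eq.~(\ref{rate}). For the gain in Eq.~(\ref{rate}), we restrict to $x_1,x_2\ge E(0)/2$, where $W=\sqrt{x_3}$. H\"older's inequality gives $E/2\le(\int_{E(0)/2}^\infty n\,dx)^{2/5}\av{x^2}^{3/5}$, so the gain is at least $c\delta^{3/2}$. The two remaining terms come from $Q_3$, which we estimate for $\delta=1$.

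Consider first the negative contributions. The function $\chi$ is nonincreasing, and it is convex beyond $1/\sqrt3$, where it equals $4/9$. If $B_1<0$, then $z-h<1/\sqrt3$ and $2\chi(z)>\chi(z-h)$, so $\chi>2/9$ at $x$, $y$ and $z$. If $B_2<0$, then $w<1/\sqrt3$ and $2\chi(x)>\chi(w)$, so $\chi(x)>2/9$. In this second case we also have $|B_2|\le\chi(y)$ and $z<2y<2$. In both cases Eq.~(\ref{Bbound}) gives $|B_{1,2}|\le Cy^2\chi(x)\chi(y)$, while $y^2/\sqrt{yz}\le z\le C\phi(z)$. The negative contributions to $Q_3$ thus total at most $C\Phi_1^2A_1$.

For the positive contribution we keep the region $x<1\le y<z\le2$ with $q=z-y\le1/8$. There $B_1=\chi(x+q)$ and $B_2=\chi(x-q)-\chi(x)\ge0$. If $x\le3/4$, then $B_1\ge\chi(7/8)\chi(x)$. If $x>3/4$, then $\sqrt{w/x}\ge1/2$, and convexity gives $B_1+B_2/2\ge\chi(x)/2$. We split $[1,2]$ into eight equal intervals and use Cauchy--Schwarz to see that the pairs $(y,z)$ have measure at least $m_1^2/16$. The region contributes at least $c\,\Phi_1m_1^2$, and Eq.~(\ref{seed}) is proved.

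For $\delta\ge\D$, Eq.~(\ref{seed}) implies $\delta\dot\Phi_\delta\ge-C\Phi_\delta+c\delta^{5/2}$, so $\Phi_\delta\ge c\delta^{5/2}$ for $t\ge1$. Let $0<\eta<1$. The window average of $\delta\,\frac d{dt}\ln\min(\Phi_\delta,\eta)$ is then at most $C\delta\ln(1/\delta)\le C\sqrt\delta$, and Eq.~(\ref{seed}) gives
\[
\overline{m_\delta^2\,\mathbf 1_{\Phi_\delta<\eta}}\le C\big(\eta\,\overline{A_\delta}+\D/\delta+\sqrt\delta\big).
\]
For the other times we use Eq.~(\ref{flux}) with $\psi=(4\delta-x)_+^2/2$. When $x<\delta\le y<z\le2\delta$, we have $B_1=h^2\ge\delta^2\chi(x/\delta)/4$. Hence $Q_3[\psi]\ge\delta\,\Phi_\delta m_\delta^2/8$, and
\[
\overline{m_\delta^2\,\mathbf 1_{\Phi_\delta\ge\eta}}\le C(P+\delta)/\eta .
\]
We add these bounds and sum over the $O(L)$ scales $\delta=2^{-i}r\ge\D L$, for which $\sum A_\delta\le C$:
\[
\sum_\delta\overline{m_\delta^2}\le C\big[\eta+1/L+\sqrt r+(LP+r)/\eta\big].
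\]
The remaining energies are controlled by Eq.~(\ref{Edot}), which gives $\overline{M(2\D L)}\le4LP$. Since $LP\to0$, the choice $\eta=\sqrt r$ yields Eq.~(\ref{nopeak}).

\subsection{Minimal flux carried by the excess particles}

Fix a large $\Lambda$. Let $\delta_j=re^{-j\Lambda}$, $M_j=M(\delta_j)$ and $a_j=M_j-M_{j+1}$. We apply Eq.~(\ref{flux}) with $\psi''=1/x$ on $[\delta_{j+1}/\Lambda,2\delta_j]$ and $\psi''=0$ elsewhere, so that $|\psi'(0)|=\Lambda+\ln(2\Lambda)$.

In Eq.~(\ref{Q3}) we keep only $B_1$, with $x\le\delta_{j+2}$ and $y,z\in[\delta_{j+1},\delta_j]$. Then $h\ge by$, where $b=1-1/\Lambda$. Now $B_1$ increases with $h$, and $\psi''=1/x$ throughout $[z-by,z+by]$. A Taylor expansion of $x\ln x$ therefore gives
\[
\frac{B_1}{\sqrt{yz}}\ge\sum_{k\ge1}\frac{b^{2k}}{k(2k-1)}\,e^{-(2k-1/2)|\ln y-\ln z|}.
\]
Each kernel $e^{-\alpha|\ell-\ell'|}$ is positive definite. On an interval of length $\Lambda$, consider the measure with density $\alpha/2$ and an extra mass $1/2$ at each end. It has total mass $1+\alpha\Lambda/2$, and its convolution with the kernel equals $1$ on the interval. By Cauchy--Schwarz, the double integral of the kernel against any measure of mass $a$ on the interval is at least $a^2/(1+\alpha\Lambda/2)$. Equation (\ref{flux}) thus yields
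\begin{equation}\label{block}
\overline{M_{j+2}\,a_j^2}\le\frac{\Lambda^2}{\gamma_\Lambda}(P+C\delta_j),\qquad
\gamma_\Lambda=\frac{\Lambda^2}{\Lambda+\ln(2\Lambda)}\sum_{k\ge1}\frac{b^{2k}}{k(2k-1)[1+(k-\frac14)\Lambda]} .
\end{equation}
As $\Lambda\to\infty$, the standard values of the digamma function give
\[
\gamma_\Lambda\to\sum_{k\ge1}\frac{4}{k(2k-1)(4k-1)}=4\sum_{k\ge1}\Big(\frac1k+\frac1{k-\frac12}-\frac2{k-\frac14}\Big)=4(\pi-4\ln2)=\gamma .
\]

We now sum over $0\le j<j_0=\lceil L/\Lambda\rceil$. Since $M_j-M_{j+2}\le C\Lambda m_*$,
\[
\tfrac23\big(M_0^{3/2}-M_{j_0}^{3/2}\big)\le\sum_j\sqrt{M_j}\,a_j\le\sum_j\sqrt{M_{j+2}}\,a_j+\sqrt{C\Lambda m_*}.
\]
Here $\delta_{j_0}\le\D$, so $\overline{M_{j_0}}\le2P\to0$. We average in time and use Jensen's inequality with Eqs.~(\ref{nopeak}) and (\ref{block}):
\[
\tfrac23\,\overline{M(r)^{3/2}}\le(L+\Lambda)\sqrt{P/\gamma_\Lambda}+C_\Lambda r^{1/8}+o(1).
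\]
By Lemma 2, $M(r)\ge N_c(e(s_2))-o(1)$ throughout the window. We let $\D\to0$, then $r\to0$, then $\Lambda\to\infty$, and obtain
\[
\frac{e(s_2)-e(s_1)}{s_2-s_1}\ge\frac{4\gamma}9N_c(e(s_2))^3 .
\]
As $4\gamma/9=\kappa$, the proof of Eq.~(\ref{anom}) is complete.

If $E(0)<E_c$, the upper bound in Eq.~(\ref{anom}) keeps $e(s)<E_c$ at all finite $s$, so that $P\ge cL^{-2}$. Equation (\ref{peak}) then follows from Eqs.~(\ref{sup}) and (\ref{bath}) and Jensen's inequality. The average of Eq.~(\ref{ric2}) gives $P\le C_0\overline{A_\delta^2}+CL^{-3}$, which implies Eq.~(\ref{spec}).

\section{Critical plateau and adiabatic heating}

We must show that no anomalous heating survives above $E_c$, even over times of order $1/\D$. Fix $E_+<E_1<E_2$ and consider $t(E_1)\le t\le t(E_2)$. Equation (\ref{upper}) gives $t(E_1)\to\infty$, and Eq.~(\ref{jensen}) gives $\D\,t(E_2)\le E_2^2$. Lemma 2 thus holds uniformly on this interval, where $Z$ stays away from $1$. By Fatou's lemma,
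\begin{equation}\label{fatou}
\dot E\ge\D\,[J(E)-o(1)],\qquad J(E)=\frac12\int\frac{n^{\rm eq}}{\sqrt x}\,dx=\frac{\sqrt{\pi T}}2\,{\rm Li}_{1/2}(Z).
\end{equation}

For the converse, choose $K_0$ such that $n^{\rm eq}\le K_0/2$ for all energies in $[E_1,E_2]$. Let $m(t)$ be the $F$-measure of the set $\{x<1:\ n(x)>K_0\}$. Lemma 2 gives $m=o(1)$. On this set $u-u_*\ge c$, so Eq.~(\ref{coer}) gives $m\le C\sigma$ for small $\D$. By Eq.~(\ref{budget}),
\[
\int_{t(E_1)}^{t(E_2)}m\,dt\le C .
\]
Separating this set from its complement, we find $A_\delta\le\tilde M_\delta\le m+C\sqrt\delta$. If $\delta\to0$, dominated convergence on the complement also gives $\av{\rho_\delta}\le Cm/\delta+J(E)+o(1)$.

We insert these bounds in Eq.~(\ref{ric}) with $\delta=\D^{3/4}$, for which $\D/\delta\to0$ and $\delta^{3/2}=o(\D)$. The result is
\[
\dot E\le\delta\dot A_\delta+\D\,[J(E)+o(1)]+o(1)\,m .
\]
Together with Eq.~(\ref{fatou}), it shows that $E_2-E_1=\D\int_{t(E_1)}^{t(E_2)} J(E)\,dt+o(1)$. The same holds on every subinterval of energies, and $J$ is continuous and positive. Hence $\D[t(E_2)-t(E_1)]\to\int_{E_1}^{E_2}dE/J(E)$.

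It remains to bound $t(E_1)$. Equation (\ref{anom}) shows that any energy between $E(0)$ and $E_c$, the latter excluded, is reached in a time $O(L^2)$. Equation (\ref{jensen}) then gives $\limsup\D\,t(E_1)\le E_1^2-E_+^2$. Letting $E_1\downarrow E_+$ proves Eq.~(\ref{adiab}).

Finally, suppose that $E(0)\le E_c$ and $L^2\ll t\ll1/\D$. Then $\liminf E(t)\ge E_c$ by Eq.~(\ref{anom}), and $\limsup E(t)\le E_c$ by Eq.~(\ref{adiab}). Since $N_c(E_c)=0$, Lemma 2 gives Eq.~(\ref{plateau}).

\section{Sub-diffusive regime and total energy}

In this section $\D>0$ is fixed, and constants may depend on it.

\subsection{Scaling exponents}

By Eqs.~(\ref{sup}) and (\ref{bath}), the gain term of $C_{\rm int}$ is at most $CK^{2/3}$. By Eqs.~(\ref{jensen}) and (\ref{mom}), the loss rate is at least $ct^{1/4}$. The maximum principle therefore gives $\dot K\le CK^{2/3}-ct^{1/4}K$, in the sense of upper derivatives. This is a linear inequality for $K^{1/3}$, and integrating it from $t/2$ to $t$ yields $K\le Ct^{-3/4}$. Using Eqs.~(\ref{jensen}) and (\ref{bath}) once more, we find for $t\ge1$
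\begin{equation}\label{expo}
K\le Ct^{-3/4},\qquad\dot E\le Ct^{-1/2},\qquad\sqrt{\D t}\le E\le C\sqrt t .
\end{equation}

\subsection{Scaling function and prefactor}

Define $T=2E/3$ and $f(y,t)=T^{3/2}n(Ty,t)$. By Eqs.~(\ref{mom}) and (\ref{expo}), $f$ is uniformly bounded and has particle number $1$, energy $3/2$ and a bounded second moment. Let $f_\infty=(2/\sqrt\pi)e^{-y}$, and let $H=\int\sqrt y\,f\ln(f/f_\infty)dy$ be the relative entropy. Since $K\to0$, we have $S=\frac32\ln T-H+\text{const}+o(1)$.

In terms of $\tilde u=[f/(1+T^{-3/2}f)]^{1/2}$, the entropy production satisfies $\sigma\ge\sqrt T\int W(\tilde u_1\tilde u_2-\tilde u_3\tilde u_4)^2d^3y$. By Eq.~(\ref{budget}), every interval $[t-1,t]$ with $t$ large contains a time $t'$ at which $\sigma\le C\ln t=o(\sqrt T)$. By Lemma 1, $f(\cdot,t')$ converges along subsequences to an exponential. Particle number and energy identify the limit as $f_\infty$, and the bounds on $f$ then give $H(t')\to0$.

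As $S$ increases and $T(t)/T(t')\to1$, we also have $H(t)\to0$. By Pinsker's inequality, $f\to f_\infty$ in $L^1(\sqrt y\,dy)$. Because $f$ is bounded, this implies $\int f\,dy/\sqrt y\to2$. Equation (\ref{Edot}) now reads
\[
\tfrac32\,T\dot T=\frac{\D}2\int\frac{f}{\sqrt y}\,dy\ \to\ \D .
\]
Therefore $T^2/t\to4\D/3$ and $E^2/t\to3\D$, which proves Eq.~(\ref{ratio}).

\subsection{Uniform convergence}

Fix a large time $t_0$ and set $T_0=T(t_0)$. The function $\mathcal Lf_\infty$ is singular at the origin, so we compare instead with $f_\eta(y)=f_\infty(\sqrt{y^2+\eta^2})$. It satisfies $|f_\eta-f_\infty|\le\eta f_\infty$ and $|\mathcal Lf_\eta|\le C_\eta$. On $[t_0-1,t_0]$, the difference $V=T_0^{3/2}n-f_\eta(x/T_0)$ obeys an equation of the form
\[
\partial_tV=\D\mathcal LV-\lambda V+R .
\]
The cubic collision terms contribute $O(1/T_0)$ to $R$, and the drive contributes $O(C_\eta/T_0^2)$. The rest of $R$ is $\sqrt{T_0}\,(\mathcal G[\hat f]-\lambda[\hat f]f_\eta)$, where $\mathcal G$ and $\lambda$ are the quadratic gain term and loss rate of $\hat f(y)=T_0^{3/2}n(T_0y)$.

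On this time interval $\hat f\to f_\infty$ in $L^1((1+y)dy)$. Consequently $\mathcal G[\hat f]\to\mathcal G[f_\infty]$ uniformly, and $|\lambda[\hat f]-\lambda[f_\infty]|\le o(1)(1+\sqrt y)$. Detailed balance, $\mathcal G[f_\infty]=\lambda[f_\infty]f_\infty$, then gives $|R|\le\sqrt{T_0}\,[C\eta+o(1)]$. Since $\lambda\ge c\sqrt{T_0}$ in the equation for $V$, the maximum principle yields
\[
\sup_x|V(x,t_0)|\le Ce^{-c\sqrt{T_0}}+C\eta+o(1).
\]
Letting $t_0\to\infty$ and then $\eta\to0$ proves Eq.~(\ref{late}).

\end{document}
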